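\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]

\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\nks}{\ensuremath{\mathbb{S}^3\times\mathbb{S}^3}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\I}{\sqrt{-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[$J$-isotropic Lagrangian submanifolds in NK $\mathbb{S}^3\times\mathbb{S}^3$]
{A short classification of the $J$-isotropic Lagrangian submanifolds
in the homogeneous nearly K\"ahler $\mathbb{S}^3\times\mathbb{S}^3$}
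\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hu and Zhang that a
$J$-isotropic Lagrangian submanifold of the homogeneous nearly
K\"ahler $\mathbb{S}^3\times\mathbb{S}^3$ is $J$-parallel and is
locally one of eight explicit examples. Taking a trace of the
$J$-isotropic condition determines the angles of the submanifold.
The Maurer--Cartan equations of $\mathbb{S}^3$ then produce all eight
immersions. No earlier classification theorem is used.
\end{abstract}

\subjclass[2020]{53B35, 53C30, 53C42, 53D12}
\keywords{Nearly K\"ahler $\mathbb{S}^3\times\mathbb{S}^3$, Lagrangian
submanifold, $J$-isotropic, $J$-parallel, moving frame}

\maketitle

\section{Introduction}

An almost Hermitian manifold is nearly K\"ahler (NK) if
$(\tilde\nabla_XJ)X=0$ for every tangent vector $X$. By a theorem of
Butruille \cite{But}, $\nks$ is one of the four simply connected
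homogeneous strict NK manifolds of dimension six. Its Lagrangian
submanifolds, those for which $J(TM)=T^\perp M$, have been studied
since the first examples were found by Sch\"afer and Smoczyk
\cite{S-S} and by Moroianu and Semmelmann \cite{M-S}. Zhang, Dioos,
Hu, Vrancken and Wang \cite{Z-D-H-V-W} classified the totally geodesic
ones. Dioos, Vrancken and Wang \cite{D-V-W} introduced three angle
functions and classified those of constant sectional curvature.

A Lagrangian submanifold $M$ with second fundamental form $h$ is
{\it $J$-isotropic} if
\begin{equation}\label{eqn:1.1}
g((\nabla h)(v,v,v),Jv)=\lambda\,g(v,v)^2,\quad \forall\,v\in TM,
\end{equation}
for some function $\lambda$ on $M$, and {\it $J$-parallel} if this
holds with $\lambda=0$. Djori\'c and Vrancken \cite{D-V} treated these
conditions in the NK $\mathbb{S}^6$. The corresponding theorem for
$\nks$ is due to Hu and Zhang. To state it, we view $\Sp$ as the group
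of unit quaternions, with imaginary units $\qi,\qj,\qk$. By a
{\it congruence} we mean one of the isometries
\begin{equation}\label{eqn:1.2}
(p,q)\mapsto(c_1pc_3^{-1},c_2qc_3^{-1}),\quad c_1,c_2,c_3\in\Sp.
\end{equation}

\begin{theorem*}[Hu--Zhang \cite{H-Z}]
Let $M$ be a $J$-isotropic Lagrangian submanifold of the homogeneous
NK $\nks$. Then $\lambda=0$, and near each point $M$ is congruent to
an open part of one of the immersions
\begin{gather*}
f_1(u)=(1,u),\qquad f_2(u)=(u,1),\qquad f_3(u)=(u,u),\\
f_4(u)=(u,u\qi),\qquad f_5(u)=(u\qi u^{-1},u^{-1}),\qquad
f_6(u)=(u^{-1},u\qi u^{-1}),\\
f_7(u)=(u\qi u^{-1},u\qj u^{-1})
\end{gather*}
of $\Sp$, or of the immersion of $\mathbb{R}^3$ given by
$$
f_8(u,v,w)=\big(e^{W\qi}e^{U\qj},\ e^{V\qi}e^{(U-\pi/4)\qj}\big),
\qquad (U,V,W)=\tfrac{\sqrt3}{2}(u,v,w).
$$
\end{theorem*}

Expanding
$e^{y\qi}e^{x\qj}=(\cos x\cos y,\cos x\sin y,\sin x\cos y,\sin x\sin y)$
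gives the coordinate expression of $f_8$ used in \cite{H-Z}.

The proof in \cite{H-Z} polarizes \eqref{eqn:1.1}, differentiates it,
and applies the Ricci identity. Components of the resulting identity
in five vector variables give $\lambda=0$, equations for the angles,
and a cubic equation for one component of $h$. The immersions are then
supplied by the classifications in \cite{D-V-W} and \cite{Z-D-H-V-W}.

Our purpose is to give a simpler proof, in two steps. First, we take a
trace of \eqref{eqn:1.1} instead of differentiating it. This shows
that $\lambda=0$ and that the cubic form is divergence-free, and the
Codazzi equation then leaves seven constant triples of angles. Second,
we write the immersion as $(u_1u_3^{-1},u_2u_3^{-1})$. For a suitable
choice of $u_3$, one linear relation and one quadratic equation tell
us enough about the forms $u_a^{-1}du_a$ to read off
$f_1,\dots,f_8$. Apart from the NK structure itself, we quote only the
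curvature formula \eqref{eqn:2.2} and the symmetry and minimality
stated in Lemma \ref{lem:2.1}.

\begin{rema}
The argument proves slightly more. The conclusion $\lambda=0$ holds in
every $6$-dimensional strict NK manifold. In $\nks$, the
classification needs only that the cubic form be divergence-free.
\end{rema}

\begin{rema}
Several ingredients are known. The angles and their sum rule come from
\cite{D-V-W}, and the equations we obtain for them are equivalent to
(6.16) of \cite{H-Z}. The trace we take is the usual one showing that
a trace-free Killing tensor is divergence-free (cf.\ \cite{H-M-S});
a related trace identity in $\mathbb{S}^6$ is Lemma 2.1 of
\cite{H-S-Y}. The description of $\nks$ as a quotient of $(\Sp)^3$ is
standard (see \cite{But, M-V}). Cartan's moving frames were applied to
Lagrangian submanifolds of the NK flag manifold by Storm \cite{St} and
of the NK $\mathbb{C}P^3$ by Aslan \cite{As}. The closest result to
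our second step is that of Bekta\c{s}, Moruz, Van der Veken and
Vrancken \cite{B-M-V-V}, who obtain the same list for arbitrary
constant angles. Their proof is a reduction to \cite{D-V-W} and
\cite{Z-D-H-V-W}, and we do not use it.
\end{rema}

Section 2 sets up the structure equations and the angles. Sections 3
and 4 carry out the two steps.

\section{Preliminaries}

\subsection{\bf The NK $\mathbb{S}^3\times\mathbb{S}^3$ and its structure equations}

Identify $\im\mathbb{H}$ with $\mathbb{R}^3$ by the basis
$\qi,\qj,\qk$, and write a tangent vector at $(p,q)$ as
$Z=(p\xi,q\eta)$ with $\xi,\eta\in\mathbb{R}^3$. The NK structure
$(g,J)$ and the almost product structure $P$ are given by
\begin{equation}\label{eqn:2.1}
\begin{gathered}
g(Z,Z)=\tfrac43\big(|\xi|^2+|\eta|^2-\langle\xi,\eta\rangle\big),\\
JZ=\tfrac1{\sqrt3}\big(p(2\eta-\xi),q(\eta-2\xi)\big),\qquad
PZ=(p\eta,q\xi).
\end{gathered}
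\end{equation}
All three are preserved by the congruences \eqref{eqn:1.2}. Let
$\tilde\nabla$ be the Levi-Civita connection of $g$, and put
$G(X,Y)=(\tilde\nabla_XJ)Y=-G(Y,X)$. According to \cite{B-D-D-V}, the
curvature tensor is
\begin{equation}\label{eqn:2.2}
\begin{split}
\tilde R(X,Y)Z={}&\tfrac5{12}\big(g(Y,Z)X-g(X,Z)Y\big)\\
&+\tfrac1{12}\big(g(JY,Z)JX-g(JX,Z)JY-2g(JX,Y)JZ\big)\\
&+\tfrac13\big(g(PY,Z)PX-g(PX,Z)PY\\
&\qquad+g(JPY,Z)JPX-g(JPX,Z)JPY\big).
\end{split}
\end{equation}

We denote the complex unit by $\I$, to distinguish it from the
quaternion $\qi$. Put $\zeta=e^{2\pi\I/3}$ and
$\Phi(Z)=\frac2{\sqrt3}(\bar\zeta\xi+\zeta\eta)\in\mathbb{C}^3$. Since
$1+2\zeta=\sqrt3\,\I$, the formulas \eqref{eqn:2.1} become
\begin{equation}\label{eqn:2.3}
g(Z,Z)=|\Phi(Z)|^2,\qquad \Phi(JZ)=\I\,\Phi(Z),\qquad
\Phi(PZ)=\overline{\Phi(Z)}.
\end{equation}
In particular, $P$ is a symmetric involution and $PJ=-JP$.

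A {\it lift} of a map $f=(p,q):M\to\nks$ is a triple of maps
$u_1,u_2,u_3:M\to\Sp$ such that
$$
f=(u_1u_3^{-1},u_2u_3^{-1}).
$$
The map $u_3$ is arbitrary and determines the other two. With the
index $a$ taken modulo $3$, define the $\mathbb{R}^3$-valued $1$-forms
$\alpha_a=2u_a^{-1}du_a$, and write
\begin{equation}\label{eqn:2.4}
\alpha_a=\omega+\zeta^a\varphi+\zeta^{-a}\bar\varphi,\qquad
\omega=\tfrac13\sum_a\alpha_a,\quad
\varphi=\tfrac13\sum_a\zeta^{-a}\alpha_a.
\end{equation}
Let $\Ad(u)\in SO(3)$ be the rotation $\xi\mapsto u\xi u^{-1}$,
extended linearly to $\mathbb{C}^3$. From
$2p^{-1}dp=\Ad(u_3)(\alpha_1-\alpha_3)$ and
$2q^{-1}dq=\Ad(u_3)(\alpha_2-\alpha_3)$ we get
\begin{equation}\label{eqn:2.5}
\Phi\circ df=\sqrt3\,\Ad(u_3)\varphi.
\end{equation}

Upper indices on forms denote components. The Maurer--Cartan equations
of $\Sp$ read $d\alpha_a^i=-\alpha_a^j\wedge\alpha_a^k$, for each
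cyclic permutation $(i,j,k)$ of $(1,2,3)$. Inserting \eqref{eqn:2.4}
and comparing the coefficients of $\zeta^a$ and of $1$, we find
\begin{align}
d\varphi^i&=-\omega^j\wedge\varphi^k-\varphi^j\wedge\omega^k
            -\bar\varphi^j\wedge\bar\varphi^k,\label{eqn:2.6}\\
d\omega^i&=-\omega^j\wedge\omega^k-\varphi^j\wedge\bar\varphi^k
            -\bar\varphi^j\wedge\varphi^k.\label{eqn:2.7}
\end{align}

\subsection{\bf Lagrangian submanifolds and their angles}

The {\it cubic form} of a Lagrangian submanifold is
$C(X,Y,Z)=g(h(X,Y),JZ)$.

\begin{lemm}[\cite{S-S}]\label{lem:2.1}
A Lagrangian submanifold of a $6$-dimensional strict NK manifold is
minimal, and its cubic form is totally symmetric. Hence every trace of
$C$ vanishes.
\end{lemm}

As usual,
$(\nabla h)(X,Y,Z)=\nabla^\perp_Xh(Y,Z)-h(\nabla_XY,Z)-h(Y,\nabla_XZ)$.
In $\tilde\nabla_XJW=G(X,W)+J\nabla_XW+Jh(X,W)$ the last term is
tangent, so
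\begin{equation}\label{eqn:2.8}
(\nabla_XC)(Y,Z,W)=g((\nabla h)(X,Y,Z),JW)+g(h(Y,Z),G(X,W)).
\end{equation}

Now let $f:M\to\nks$ be a Lagrangian immersion. Following
\cite{D-V-W}, write $PX=AX+JBX$ with endomorphisms $A,B$ of $TM$. They
are symmetric because $P$ and $JP$ are, and $P^2=\mathrm{Id}$ gives
$AB=BA$ and $A^2+B^2=\mathrm{Id}$. So each tangent space has an
orthonormal basis with
\begin{equation}\label{eqn:2.9}
Pe_j=\cos2\theta_j\,e_j+\sin2\theta_j\,Je_j,\quad j=1,2,3.
\end{equation}
The $\theta_j$ are the {\it angles} of $M$. We work with the numbers
$z_j=e^{2\I\theta_j}$, which are the eigenvalues of $A+\I B$.

\begin{lemm}\label{lem:2.2}
At every point $z_1z_2z_3=1$. If the $z_j$ are constant and $\rho_j$
are any fixed square roots of them, then near each point there are a
lift of $f$ and a real coframe $\sigma^1,\sigma^2,\sigma^3$ such that
\begin{equation}\label{eqn:2.10}
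\varphi^j=\bar\rho_j\sigma^j,\quad j=1,2,3.
\end{equation}
\end{lemm}

\begin{proof}
First work at one point, with any square roots $\rho_j$ of the $z_j$.
As $M$ is Lagrangian, the vectors $r_j=\rho_j\Phi(e_j)$ form a unitary
basis of $\mathbb{C}^3$. They are real, because \eqref{eqn:2.3} and
\eqref{eqn:2.9} give $\overline{\Phi(e_j)}=z_j\Phi(e_j)$. Changing the
sign of $e_3$ if necessary, we can choose $u_3\in\Sp$ so that
$\Ad(u_3)$ maps $(\qi,\qj,\qk)$ to $(r_1,r_2,r_3)$. By
\eqref{eqn:2.5}, a lift with this value of $u_3$ satisfies
\eqref{eqn:2.10} at the point, with $\sigma^j=g(\cdot,e_j)/\sqrt3$.

By \eqref{eqn:2.3} and \eqref{eqn:2.5}, the form
$\sum_j\varphi^j\wedge\bar\varphi^j$ is a constant multiple of the
pull-back of $g(J\cdot,\cdot)$, so it vanishes identically on $M$.
When we differentiate it using \eqref{eqn:2.6}, the terms containing
$\omega$ cancel in pairs, leaving
$$
3\big(\varphi^1\wedge\varphi^2\wedge\varphi^3
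-\bar\varphi^1\wedge\bar\varphi^2\wedge\bar\varphi^3\big)=0.
$$
Thus $\rho_1\rho_2\rho_3$ is real, that is, $z_1z_2z_3=1$.

If the $z_j$ are constant, the common eigenspaces of $A$ and $B$ have
constant dimension, so locally the $e_j$ can be chosen smooth. So can
$u_3$, since $\Ad:\Sp\to SO(3)$ is a covering. Then \eqref{eqn:2.10}
holds on a neighbourhood.
\end{proof}

\section{Consequences of the $J$-isotropic condition}

Put $(\dv C)(Y,Z)=\sum_i(\nabla_{e_i}C)(e_i,Y,Z)$, where $\{e_i\}$ is
any orthonormal basis.

\begin{prop}\label{prop:3.1}
A $J$-isotropic Lagrangian submanifold of a $6$-dimensional strict NK
manifold satisfies $\lambda=0$ and $\dv C=0$.
\end{prop}

\begin{proof}
By \eqref{eqn:2.8} and $G(v,v)=0$, the condition \eqref{eqn:1.1} says
that
$$
(\nabla_vC)(v,v,v)=\lambda|v|^4.
$$
On a fixed tangent space, apply the Euclidean Laplacian in $v$ to this
polynomial identity. On the left we get twice the sum of the six
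traces of $\nabla C$. Three of these vanish by Lemma \ref{lem:2.1},
and the other three equal $\dv C$. Hence
$$
6(\dv C)(v,v)=20\lambda|v|^2.
$$
But $\dv C$ is trace-free, because $C$ is. Therefore $\lambda=0$ and
$\dv C=0$.
\end{proof}

\begin{prop}\label{prop:3.2}
Let $M$ be a Lagrangian submanifold of $\nks$ with $\dv C=0$. Then, up
to order, $(z_1,z_2,z_3)$ is locally constant and equal to
\begin{equation}\label{eqn:3.1}
(z,z,z),\qquad (z,-z,-z)\qquad\text{or}\qquad(1,\zeta,\zeta^2),
\qquad\text{where } z^3=1.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eqn:2.8} and the symmetry of $C$,
$$
(\dv C)(v,v)=\sum_ig((\nabla h)(e_i,v,e_i),Jv)
+\sum_{i,l}C(v,e_i,e_l)\,g(JG(v,e_i),e_l).
$$
The operators $J$ and $\tilde\nabla_vJ$ are skew-symmetric and
anticommute, so their product is skew-symmetric and the second sum is
zero. In the first sum we use the Codazzi equation
$$
(\nabla h)(e_i,v,e_i)=(\nabla h)(v,e_i,e_i)+(\tilde R(e_i,v)e_i)^\perp,
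$$
noting that $\sum_i(\nabla h)(v,e_i,e_i)=0$ by minimality. Take the
basis \eqref{eqn:2.9} and $v=e_j$. Only the terms of \eqref{eqn:2.2}
containing $P$ contribute, and with $S=z_1+z_2+z_3$ we obtain
\begin{equation}\label{eqn:3.2}
0=3\sum_ig(\tilde R(e_i,e_j)e_i,Je_j)
=\sum_i\sin2(\theta_i-\theta_j)=\im(\bar z_jS).
\end{equation}

Recall that $z_1z_2z_3=1$. If $S\ne0$, then \eqref{eqn:3.2} shows that
the $z_j$ agree up to sign, which gives the first two possibilities in
\eqref{eqn:3.1}. If $S=0$, then also $z_1z_2+z_2z_3+z_3z_1=\bar S=0$,
so the $z_j$ are the three roots of $z^3-1$. Finally, the continuous
function $S=\tr(A+\I B)$ takes seven different values, namely $3z$,
$-z$ and $0$, on the seven triples \eqref{eqn:3.1}. So the triple is
locally constant.
\end{proof}

\section{Proof of the Main Theorem}

By Proposition \ref{prop:3.1}, $\lambda=0$ and $\dv C=0$. We work on a
small ball around an arbitrary point of $M$. By Proposition
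\ref{prop:3.2}, after ordering the $z_j$ we can take their square
roots $(\rho_1,\rho_2,\rho_3)$ to be one of
$$
\text{(I)}\ \ \zeta^m(1,1,1),\qquad
\text{(II)}\ \ \zeta^m(1,\I,-\I),\qquad
\text{(III)}\ \ (\zeta,\zeta^2,1),
$$
with $m\in\{1,2,3\}$. In each case $\rho_1\rho_2\rho_3=1$. For the
lift given by Lemma \ref{lem:2.2}, the equations \eqref{eqn:2.4} and
\eqref{eqn:2.6} become
\begin{gather}
\alpha_a^j=\omega^j+2\re(\zeta^a\bar\rho_j)\,\sigma^j,\label{eqn:4.1}\\
d\sigma^i=-\rho_i\bar\rho_k\,\omega^j\wedge\sigma^k
-\rho_i\bar\rho_j\,\sigma^j\wedge\omega^k-\sigma^j\wedge\sigma^k,
\label{eqn:4.2}
\end{gather}
where $(i,j,k)$ is again any cyclic permutation of $(1,2,3)$. Put
$s_i=\im(\rho_j\bar\rho_k)$. The imaginary part of \eqref{eqn:4.2} is
$$
s_j\omega^j\wedge\sigma^k=\sigma^j\wedge s_k\omega^k.
$$
This says that $s_j\omega^j$ and $s_k\omega^k$ have no
$\sigma^i$-component, and that the $\sigma^j$-component of the first
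equals the $\sigma^k$-component of the second. Hence there is a smooth
function $t$ such that
\begin{equation}\label{eqn:4.3}
s_j\omega^j=t\sigma^j,\quad j=1,2,3.
\end{equation}

Multiplying the $u_a$ on the left by constants leaves the $\alpha_a$
unchanged and changes $f$ by a congruence. Also, a map $u$ into $\Sp$
is determined by $u^{-1}du$ up to a constant left factor. This gives
two rules.
\begin{enumerate}
\item[(a)] If $\alpha_b=c^{-1}\alpha_ac$, with $b\neq a$ and $c\in\Sp$
constant, we may assume that $u_b=u_ac$.
\item[(b)] If $\alpha_a=\gamma\mathbf{n}$, with $\gamma$ a real
$1$-form and $\mathbf{n}\in\{\qi,\qj,\qk\}$, then $d\gamma=0$ by the
Maurer--Cartan equations. Writing $\gamma=2\,dx$, we may assume that
$u_a=e^{x\mathbf{n}}$.
\end{enumerate}

\vskip 1mm
{\bf Case-I.} By \eqref{eqn:4.1}, $\alpha_{m+1}=\alpha_{m+2}$, so we
may assume that $u_{m+1}=u_{m+2}$. For $m=1,2,3$, the map $f$ then has
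the form $(u,1)$, $(1,u)$, $(u,u)$, respectively. These are $f_2$,
$f_1$ and $f_3$.

\vskip 1mm
{\bf Case-II.} Here $(s_1,s_2,s_3)=(0,-1,-1)$, so \eqref{eqn:4.3}
gives $t=0$ and $\omega^2=\omega^3=0$. By \eqref{eqn:4.1},
$$
\alpha_m=(\omega^1+2\sigma^1)\qi,\qquad
\alpha_{m\pm1}=(\omega^1-\sigma^1)\qi\pm\sqrt3\,(\sigma^2\qj-\sigma^3\qk).
$$
Thus $\alpha_{m-1}=\qi^{-1}\alpha_{m+1}\qi$, and we may assume that
$u_m=e^{x\qi}$ and $u_{m-1}=u_{m+1}\qi$. Multiplying all three maps on
the right by $e^{-x\qi}$ does not change $f$, and brings the lift to
the form
$$
(u_m,u_{m+1},u_{m-1})=(1,u,u\qi).
$$
For $m=3$ we get $f=(u,u\qi)$, which is $f_4$. For $m=2$ we get
$f=(u\qi u^{-1},u^{-1})$, which is $f_5$. For $m=1$ we get
$f=(v^{-1},-v\qi v^{-1})$ with $v=u\qi$, which is $f_6$ after the
congruence $(p,q)\mapsto(p,-q)$.

\vskip 1mm
{\bf Case-III.} Here $s_1=s_2=s_3\neq0$, so $\omega^j=\tau\sigma^j$
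for a single smooth function $\tau$. The equations \eqref{eqn:4.1},
\eqref{eqn:4.2} and \eqref{eqn:2.7} reduce to
$$
\alpha_a^j=(\tau-1+3\delta_a^j)\sigma^j,\quad
d\sigma^i=(\tau-1)\sigma^j\wedge\sigma^k,\quad
d(\tau\sigma^i)=(1-\tau^2)\sigma^j\wedge\sigma^k.
$$
The coefficient of $\sigma^j\wedge\sigma^k$ in the last equation gives
$\tau(\tau-1)=1-\tau^2$. So $\tau$ is constant, equal to $-\frac12$ or
$1$.

If $\tau=-\frac12$, then $\alpha_a^j=\frac32\sigma^j$ for $j=a$, and
$\alpha_a^j=-\frac32\sigma^j$ otherwise. Thus
$\alpha_1=\qj^{-1}\alpha_3\qj$ and $\alpha_2=\qi^{-1}\alpha_3\qi$. By
(a) we may assume that
$$
f=(u_3\qj u_3^{-1},u_3\qi u_3^{-1})
=f_7\big(u_3(\qi+\qj)/\sqrt2\,\big).
$$

If $\tau=1$, then
$(\alpha_1,\alpha_2,\alpha_3)=(3\sigma^1\qi,3\sigma^2\qj,3\sigma^3\qk)$.
By (b) we may assume that
$$
f=(e^{x_1\qi}e^{-x_3\qk},\ e^{x_2\qj}e^{-x_3\qk}).
$$
Conjugating both components by $e^{\pi\qi/4}$ turns this into
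$(e^{x_1\qi}e^{x_3\qj},e^{x_2\qk}e^{x_3\qj})$. Multiplying the second
component on the left by $e^{-\pi\qj/4}$ then gives
$$
(e^{x_1\qi}e^{x_3\qj},\ e^{-x_2\qi}e^{(x_3-\pi/4)\qj}),
$$
which is $f_8$ with $(U,V,W)=(x_3,-x_2,x_1)$.

\vskip 1mm
In every case, $f$ is congruent to $f_l\circ\psi$ for some
$l\in\{1,\dots,8\}$ and some smooth map $\psi$ into $\Sp$ or
$\mathbb{R}^3$. Since $f$ is an immersion of a $3$-manifold, $\psi$ is
a local diffeomorphism. This proves the Main Theorem. \qed

\end{document}
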